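\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Local isotropy of rationally isotropic quadratic spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, the same in all characteristics, of the isotropy
theorem of Panin and Pimenov \cite{PP3}. It needs no fibration into curves,
no splitting cover and no equating lemma.

The statement is the following. Suppose that a quadratic form over a regular
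semi-local domain $R$ containing a field defines a smooth quadric. If the form
has a non-trivial zero over the fraction field, then it has a unimodular zero
over $R$. The characteristic may be two and the residue fields may be finite.

The geometric part of the proof is a single intersection with general
quadrics. The semi-local version of Springer's theorem which we use is proved
as well.
\end{abstract}

\section{Introduction}

Fix a field $k$, an irreducible smooth affine $k$-scheme $X=\Spec A$, and a
nonsingular quadratic form $q$ on $A^n$, where $n\ge 2$. Here a form $q$ over a
ring, with polar form $b(v,w)=q(v+w)-q(v)-q(w)$, is called \emph{nonsingular}
if after base change to any field no non-zero vector $v$ satisfies both
$q(v)=0$ and $b(v,-)=0$. This says that $\{q=0\}\subset\Pro^{n-1}$ is a smooth
family of quadrics, which is the hypothesis of \cite{PP3}. In particular,
semi-regular forms of odd rank in characteristic two are allowed. The
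nonsingular forms in $n$ variables make up an open subscheme $S$ of the affine
$k$-space of all forms, and we regard $q$ as a morphism $X\to S$,
$z\mapsto q_z$.

A form is \emph{isotropic} if it vanishes on a unimodular vector. Over a
semi-local ring this means that its quadric has a section. Two forms $f$ and
$f'$ are \emph{similar} if $f'=\lambda\, f\circ\phi^{-1}$ for a unit $\lambda$
and an invertible matrix $\phi$. The residue fields of a semi-local ring are
always taken at its maximal ideals.

Let $R$ be a semi-local domain, let $U=\Spec R$, and let $x\colon U\to X$ be any
morphism. The case considered in the Main Theorem of \cite{PP3} is that of an
infinite field $k$ and the semi-local ring $R$ of finitely many closed points
of $X$.

\begin{prop}\label{move}
Assume that the residue fields of $R$ are infinite, and let $0\ne g\in A$. Then
there are a finite \'etale $U$-scheme $D$ of odd degree and a morphism
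$y\colon D\to X_g$ such that $x^*q$ and $y^*q$ are similar over $D$.
\end{prop}

We first deduce the theorem and its corollaries, and then prove the
Proposition.

\begin{thm}[Main]\label{main}
If $q$ is isotropic over $k(X)$, then $x^*q$ is isotropic over $R$.
\end{thm}

\begin{proof}
If $n=2$, the quadric is finite over the normal scheme $X$, so a rational
section extends to $X$. Let $n\ge3$. Choose a non-zero $v\in A^n$ with $q(v)=0$,
and let $g$ be a non-zero coordinate of $v$. Then $q$ is isotropic over $X_g$.

Suppose that the residue fields of $R$ are infinite, and take $D$ and $y$ from
Proposition~\ref{move}. The form $y^*q$ is isotropic, so $x^*q$ is isotropic
over $D$. A finite \'etale algebra over an infinite field is generated by one
element. Lifting generators from the closed fibres and using Nakayama's lemma,
we get $D=\Spec R[t]/(f)$ with $f$ monic of odd degree. By Springer's theorem
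(Appendix B, Proposition~\ref{springer}), $x^*q$ is isotropic over $R$. This
proves the theorem in the generality of \cite{PP3}.

Finite residue fields are handled as in \cite[Lemma 3.1]{T}. Let $\m_i$ be the
maximal ideals of $R$. The semi-localization of $R[t]$ at the primes $\m_iR[t]$
has infinite residue fields, so $x^*q$ is isotropic over it. Hence $x^*q$ is
isotropic over $R[t,1/h]$ for some $h$ whose reductions $h_i$ modulo $\m_i$ are
all non-zero. Choose a monic $f\in R[t]$ of odd degree greater than $\deg h$
whose reduction modulo each $\m_i$ is $1$ plus a multiple of $h_i$. Then $h$ is
a unit in $R[t]/(f)$, and Proposition~\ref{springer} applies again.
\end{proof}

\begin{cor}\label{regular}
Let $R$ be a regular semi-local domain containing a field, with fraction field
$K$. A nonsingular quadratic form $q$ on $R^n$ which is isotropic over $K$ is
isotropic over $R$.
\end{cor}

\begin{proof}
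Let $k$ be the prime field of $R$. By Popescu's theorem \cite{Po,Sw}, a regular
ring containing a perfect field $k$ is a filtered colimit of smooth
$k$-algebras. Choose a non-zero $v\in R^n$ with $q(v)=0$. The pair $(q,v)$ is an
$R$-point of the $k$-scheme of finite type
$\{(f,w)\in S\times\Aff^n : f(w)=0\}$. So it comes from a point over a smooth
$k$-algebra $A$ mapping to $R$. Passing to a connected component, we may assume
that $A$ is a domain. The vector over $A$ is non-zero because its image $v$ is,
and Theorem~\ref{main} applies.
\end{proof}

\begin{cor}
In the setting of Corollary~\ref{regular}, let $q$ be any nonsingular form on
$R^n$, and suppose that $n$ is even or that $1/2\in R$. Then every unit $a$ of
$R$ which is a value of $q$ over $K$ is a value of $q$ over $R$.
\end{cor}

\begin{proof}
For $n=1$ this holds because $R$ is normal. Let $n\ge2$. The polar form of $q$
is non-degenerate, so $q'=q-aT_{n+1}^2$ is nonsingular. By
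Corollary~\ref{regular} it is isotropic over $R$. Over each residue field it
follows that $q$ represents $a$ or is isotropic, and in the second case $q$
contains a hyperbolic plane and again represents $a$. Thus modulo the radical of
$R$ the form $q'$ has a zero with last coordinate $1$. By Lemma~\ref{lift} this
lifts to a zero $(w,c)$ with $c\in R^\times$, and $q(w/c)=a$.
\end{proof}

To prove the Proposition, let $G=\mathrm{GL}_n\times\mathbf G_m$ act on $S$ by
$(\phi,\lambda)\cdot f=\lambda\,f\circ\phi^{-1}$. The following fact is
well known. The factor $\mathbf G_m$ is there to make it true for odd $n$ in
characteristic two.

\begin{lem}\label{orbit}
Let $\Omega$ be an algebraically closed extension of $k$, and let
$f\in S(\Omega)$. The map $G_\Omega\to S_\Omega$, $\gamma\mapsto\gamma\cdot f$,
is smooth and surjective.
\end{lem}

\begin{proof}
The differential of this map at $1$ is
\[
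(\alpha,\mu)\longmapsto \mu f-\sum_i(\alpha T)_i\,\frac{\partial f}{\partial T_i},
\]
where $\alpha$ is any matrix and $\mu$ any scalar. The partial derivatives of
$f$ are linear forms. They cut out the radical $W$ of the polar form of $f$, so
the sums above are exactly the quadratic forms vanishing on $W$. Since $f$ has no
non-trivial zero on $W$, we have $\dim W\le1$, and every quadratic form on $W$
is a multiple of $f|_W$. Thus the differential is onto, and by homogeneity the
map is smooth. In particular all orbits are open. As $S_\Omega$ is irreducible,
there is only one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{move}]
Consider
\[
\pi\colon Y=G\times X\longrightarrow S,\qquad \pi(\gamma,z)=\gamma\cdot q_z .
\]
The variety $Y$ is smooth and irreducible. By Lemma~\ref{orbit} the
differential of $\pi$ is everywhere onto. So $\pi$ is smooth, of relative
dimension $r\ge\dim G-\dim S\ge1$. It is equivariant when $G$ acts on $Y$ by
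left multiplication on the first factor.

Choose a closed embedding $X\subset\Aff^m$. It gives a locally closed embedding
\[
Y\subset \mathrm{M}_n\times\Aff^1\times\Aff^m=\Aff^N\subset\Pro^N ,
\]
and the action of $G$ on $Y$ is the restriction of a linear action on $\Aff^N$.
Identify $Y$ with the graph of $\pi$ in $S\times\Pro^N$. Let $\overline Y$ be its
closure, with the reduced structure, and put
\[
B=\overline Y-(G\times X_g).
\]
Then $Y$ is open in $\overline Y$, and $B$ is a closed subset of
$S\times\Pro^N$ stable under $G$.

\emph{Every fibre of $B\to S$ has dimension less than $r$.} Indeed, the generic
fibre of $\overline Y\to S$ is irreducible of dimension $r$ and is not contained
in $B$, so the claim holds at the generic point of $S$. By Lemma~\ref{orbit} the
group $G$ permutes the geometric fibres of $B$ transitively, so it holds at
every point.

Now pull back $Y$, $\overline Y$ and $B$ along the morphism $U\to S$ given by
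$x^*q$. The smooth $U$-scheme $Y\times_SU$ has the section $(1,x)$. By
Lemma~\ref{cut} of Appendix A, there is a subscheme
\[
D\subset(G\times X_g)\times_SU
\]
which is finite \'etale of odd degree over $U$. Its projections
$\gamma\colon D\to G$ and $y\colon D\to X_g$ satisfy $\gamma\cdot y^*q=x^*q$
over $D$, by the definition of the fibre product.
\end{proof}

\begin{rem}
The question goes back to Colliot-Th\'el\`ene \cite{CT}. For rings containing a
field and having infinite residue fields, it was answered in \cite{Pa} in
characteristic zero, in \cite{PP2} in characteristic different from two, and in
\cite{PP3} in all characteristics. The plan of combining Proposition~\ref{move}
with Springer's theorem is that of \cite{PP3}. There the proposition is obtained
by fibring $X$ into curves, passing to a Galois cover which splits $q$, equating
the two pull-backs of $q$, and constructing a finite map from a relative curve
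to the affine line in the manner of \cite{OP}.

The closest recent argument is that of Panin and Gaidai-Turlov \cite{PG}, who
work over a discrete valuation ring and already do without curves. They
diagonalize $q$, adjoin square roots, compactify the resulting cover, and
compare two fibres of a finite flat map to affine space defined by quadrics.
Tursunbaev \cite{T} treats all regular semi-local domains containing $1/2$, using
Gabber's alterations. Both papers reach mixed characteristic, which we do not
consider, and both exclude characteristic two.

Bertini's theorem on a fibrewise dense compactification is also a familiar way
to prove equating lemmas; see for instance \cite[\S4]{F}. Our simplification is
to compactify $G$ and $X$ together. The fibrewise density then follows from
homogeneity, and one intersection both equates the forms and moves $x$ into
$X_g$.
\end{rem}

\section{Appendix A: cutting by quadrics}

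The next lemma is an easy variant of the geometric lemma of \cite[\S4]{PG}, which
also uses quadrics through a section. We read the parity off from B\'ezout's
theorem; compare \cite[Lemma 2.1]{T}.

\begin{lem}\label{cut}
Let $U$ be the spectrum of a semi-local domain $R$ with infinite residue fields.
Let $\overline Y\subset\Pro^N_U$ be a closed subscheme, $Y$ an open subscheme of
$\overline Y\cap\Aff^N_U$, and $B\subset\overline Y$ a closed subset containing
$\overline Y-Y$. Assume that $Y$ is smooth over $U$ of relative dimension
$r\ge1$, that $Y$ has a section $\sigma$, and that the closed fibres of $B$ have
dimension less than $r$. Then $\overline Y-B$ contains a closed subscheme which is
finite \'etale of odd degree over $U$.
\end{lem}

\begin{proof}
After a translation of $\Aff^N_U$ we have $\sigma=(1:0:\dots:0)$. Let $L$ be the
free $R$-module of quadratic forms in $T_0,\dots,T_N$ with no term $T_0^2$. For a
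closed point $u\in U$ put $L_u=L\otimes_R k(u)$. We claim that there are
$F_1,\dots,F_r\in L_u$ such that
\begin{itemize}
\item[(a)] they have no common zero on $B_u-\sigma(u)$;
\item[(b)] at each common zero on $Y_u$, including $\sigma(u)$, their
differentials are independent on the tangent space of $Y_u$.
\end{itemize}
This is the usual dimension count, made over an algebraic closure of $k(u)$. If
$z\ne\sigma(u)$, then $T_i(z)\ne0$ for some $i\ge1$. The forms
$T_iT_0,\dots,T_iT_N$ lie in $L_u$ and span all affine-linear functions on the
chart $T_i\ne0$. So an element of $L_u$ can have any value and any differential
at $z$. Hence the tuples vanishing at $z$ have codimension $r$ in $L_u^r$. For
$z\in Y_u$, those which moreover violate (b) at $z$ have codimension $r+1$.
Since $\dim B_u<r$ and $\dim Y_u=r$, the tuples violating (a) or (b) at some
$z\ne\sigma(u)$ lie in a proper closed subset of $L_u^r$. The same is true of
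those violating (b) at $\sigma(u)$, because the forms $T_0T_j$, $j\ge1$, give
every differential there. As $k(u)$ is infinite, the claim follows.

By the Chinese remainder theorem, choose $F_1,\dots,F_r\in L$ satisfying (a) and
(b) at all closed points of $U$, and put
\[
Z=\overline Y\cap\{F_1=\dots=F_r=0\}.
\]
Since $Z$ is proper over $U$, every non-empty closed subset of $Z$ meets a closed
fibre. By (a) the closed fibres of $Z$ lie in $Y$. By (b) and the Jacobian
criterion, $Z$ is \'etale over $U$ along them. Thus $Z$ is \'etale over $U$
everywhere and, being proper, it is finite. A section of a finite \'etale
morphism is open and closed, so $Z=\sigma(U)\sqcup D$. By (a) the closed set
$D\cap B$ meets no closed fibre, so it is empty.

Finally, fix a closed point $u$ and let $V\subset\Pro^N_{k(u)}$ be the closure of
$Y_u$. It has pure dimension $r$, and $Z_u$ is its transversal intersection with
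$r$ quadrics. By B\'ezout's theorem $Z_u$ has degree $2^r\deg V$. As $U$ is
connected, $D$ has the constant odd degree $2^r\deg V-1$.
\end{proof}

\section{Appendix B: Springer's theorem over a semi-local ring}

The results of this appendix are known. Proposition~\ref{springer} is due to
Gille and Neher \cite[Theorem 2.1]{GN}, after Panin and Rehmann \cite{PR}. We
follow their descent on the degree, and the vector $w$ used in it is that of
\cite[Lemma 2.3]{GN}. In \cite{GN} isotropic vectors are lifted by means of
Demazure's conjugacy theorem for reductive group schemes. We replace this by
drawing two secants to the quadric.

Note that over a field a nonsingular form in $n\ge3$ variables is not a product
of two linear forms, since a common non-trivial zero of the factors would be a
singular point.

\begin{lem}\label{lift}
Let $C$ be a semi-local ring and $I$ an ideal contained in its radical. Let $q$
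be a nonsingular isotropic form on $C^n$, $n\ge3$. If $w\in C^n$ is unimodular
and $q(w)\in I$, then there is $w'\equiv w \pmod I$ with $q(w')=0$.
\end{lem}

\begin{proof}
Let $v$ be a unimodular zero of $q$. For every $u\in C^n$ the vector
$v_u=b(v,u)u-q(u)v$ satisfies $q(v_u)=0$, and
\[
b(v_u,w)=b(v,u)\,b(w,u)-b(v,w)\,q(u).
\]
Modulo any maximal ideal, the right side is a non-zero quadratic form in $u$.
Indeed, $b(v,-)$ and $b(w,-)$ are non-zero there by nonsingularity, and $q$ is
not a product of linear forms. A non-zero quadratic form over any field takes a
non-zero value. So by the Chinese remainder theorem we can choose $u$ such that
$b(v_u,w)$ is a unit. Now take
\[
w'=w-\frac{q(w)}{b(v_u,w)}\,v_u .\qedhere
\]
\end{proof}

\begin{prop}\label{springer}
Let $R$ be a semi-local ring, $q$ a nonsingular form on $R^n$ with $n\ge3$, and
$f\in R[t]$ a monic polynomial of odd degree $d$. If $q$ is isotropic over
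$C=R[t]/(f)$, then it is isotropic over $R$.
\end{prop}

\begin{proof}
We use induction on $d$. The case $d=1$ is trivial, so let $d\ge3$. Denote by $J$
the radical of $R$.

Over each residue field of $R$ the polynomial $f$ has an irreducible factor of
odd degree. By Springer's classical theorem, a quadratic form over a field of any
characteristic is isotropic if it becomes so over an extension of odd degree
\cite[Corollary 18.5]{EKM}. So over each residue field $q$ is isotropic and
splits off a hyperbolic plane. It is non-zero on the orthogonal complement, as it
is not a product of linear forms. Hence there are $e_1,e_2,e_3\in R^n$ and
$c\in R^\times$ with
\[
q(T_1e_1+T_2e_2+T_3e_3)\equiv T_1T_2+cT_3^2 \pmod J .
\]
Let $\rho$ be the remainder of $t^{2d-2}$ on division by $f$, and put
\[
w=e_1-c\rho\,e_2+t^{d-1}e_3\in R[t]^n .
\]
Then $\deg w<d$, and modulo $J$ we have
\[
q(w)\equiv c\,(t^{2d-2}-\rho),\qquad b(w,e_2)\equiv1 .
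\]
The ring $C$ is semi-local and $JC$ lies in its radical. Thus over $C$ the vector
$w$ is unimodular and $q(w)\in JC$. Lemma~\ref{lift} gives $w'\in R[t]^n$ of
degree less than $d$ such that $w'\equiv w\pmod J$ and
\[
q(w')=f\,h\qquad\text{for some } h\in R[t].
\]
The left side has degree at most $2d-2$, and its coefficient of $t^{2d-2}$ is
congruent to $c$ modulo $J$. So $h$ is a unit times a monic polynomial of degree
$d-2$. Since $b(w',e_2)\equiv1\pmod J$, the vector $w'$ is unimodular over the
finite $R$-algebra $R[t]/(h)$. Therefore $q$ is isotropic over $R[t]/(h)$, and the
induction hypothesis applies.
\end{proof}

\end{document}
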